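\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remx}[thm]{Remark}
\newenvironment{rem}{\begin{remx}}{\hfill$\triangle$\end{remx}}
\numberwithin{equation}{section}

\newcommand\Xc{\mathscr X}
\newcommand\Yc{\mathscr Y}
\newcommand\Zc{\mathscr Z}
\newcommand\Sc{\mathscr S}
\newcommand\Tc{\mathscr T}
\newcommand\Uc{\mathscr U}
\newcommand\Vc{\mathscr V}
\newcommand\Wc{\mathscr W}
\newcommand\Ec{\mathscr E}
\newcommand\Oc{\mathcal O}
\newcommand\Nc{\mathcal N}
\newcommand\Dc{\mathcal D}
\newcommand\Lc{\mathcal L}
\newcommand\Qc{\mathcal Q}
\newcommand\Ps{\mathbb P}
\newcommand\SM{\mathfrak{SM}}
\newcommand\red{\mathrm{red}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hilb{Hilb}
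\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Mor{Mor}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\St{St}

\begin{document}

\begin{center}\bf\Large A SHORT CONSTRUCTION OF THE MODULI\\ SUPERSTACK OF STABLE SUPERMAPS\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bruzzo and Hern\'andez Ruip\'erez that stable supermaps to a projective superscheme form a Deligne-Mumford superstack with superschematic and separated diagonal. The diagonal and the atlas both come from a single representability statement. Odd infinitesimal automorphisms are excluded by squaring them. The proof needs no canonical polarization of SUSY curves, no local theory of supernodes and no result on the moduli of stable SUSY curves.
\end{abstract}

\tableofcontents

\section{Introduction}

A stable supermap is a morphism from a punctured nodal SUSY curve to a superscheme $\Yc$ whose bosonic reduction is a stable map. The notion is due to Bruzzo, Hern\'andez Ruip\'erez and Manin \cite{BHRM}. For projective $\Yc$, Bruzzo and Hern\'andez Ruip\'erez proved that the superstack $\SM(\Yc,\beta)$ of stable supermaps of class $\beta$ is Deligne-Mumford, with superschematic and separated diagonal \cite[Thms.~2.13 and 2.18]{BHR}. Their theorem underlies the obstruction theory built in \cite{BHRPR}. When $\Yc$ is a point, the Deligne-Mumford property was obtained earlier in \cite{FKP,MZ}, following a letter of Deligne, and Ott \cite{Ott} has given a proof through Artin's criteria.

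The proof in \cite{BHR} has two halves. The first embeds the curves by powers of a canonical line bundle and presents open substacks as quotients by linear supergroups. It rests on the theorem that the square of the dualizing sheaf extends across supernodes \cite[Thm.~4.1]{FKP}. The second normalizes the SUSY curve, adds punctures along three general hyperplanes, and applies the vanishing theorem for infinitesimal automorphisms of stable SUSY curves \cite[Prop.~3.11]{FKP}. In this paper we replace these steps by three observations.
\begin{itemize}
\item The ways of turning a \emph{given} flat projective family into a stable supermap form a separated superscheme. This settles the diagonal at once (Section \ref{diag}).
\item Over the Hilbert superscheme, the same superscheme gives a smooth atlas. Any sufficiently ample embedding will do, because a curve has no $H^2$ (Section \ref{atlas}).
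\item The square of a nonzero odd superconformal vector field moves the bosonic curve. So the absence of infinitesimal automorphisms follows from the classical case by a computation at the generic points (Section \ref{DM}).
\end{itemize}
From supergeometry we use only general foundations, the main ones being recalled in Proposition \ref{tools}. From the theory of superstacks we use only the definitions.

Several ideas are borrowed. Punctures and superconformal structures are parameterized over a Hilbert superscheme in \cite{BHR} too, and bare supercurves are proposed in \cite{Ott} as a base on which to impose further structures. Atlases made of arbitrary acyclic embeddings are standard for ordinary curves; see for instance \cite{Ha}. The slicing that ends the proof is the classical one of \cite[Thm.~8.1]{LMB}, whose general super version is in \cite{BHRF}. The local form of superconformal vector fields is well known \cite[Sec.~4.2]{Wi}.

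\section{Stable supermaps}

We work over an algebraically closed field $k$ of characteristic zero. This restriction is implicit in \cite{BHR}, and is needed already for ordinary stable maps. As in \cite{BHRM}, superschemes are locally of finite type over $k$. Fibers are taken over closed points. We write $M_+$ and $M_-$ for the even and odd parts of $M$, and $S$ for the bosonic reduction of $\Sc$.

\subsection{Prestable SUSY curves and their maps}

We spell out the definition of \cite[Sec.~2.2]{FKP}.

\begin{defin}
A prestable supercurve of genus $g$ is a flat proper morphism $f\colon\Xc\to\Sc$ such that, on every fiber, $(\Oc_{\Xc_s})_+$ is the structure sheaf of a connected nodal curve $X_s$ of arithmetic genus $g$, and $(\Oc_{\Xc_s})_-$ is torsion-free of rank one on $X_s$.

A system of punctures consists of $n_{NS}$ sections $x_i$ and $n_{RR}$ relative effective Cartier divisors $\Zc_j$ of degree one, all disjoint and contained in the smooth locus $\Uc$ of $f$. We set $\Zc=\sum_j\Zc_j$.
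\end{defin}

Such an $f$ is Cohen-Macaulay. Its dualizing sheaf $\omega_f$ is therefore coherent, flat over $\Sc$ and compatible with base change, and on $\Uc$ it is the Berezinian of $\Omega_f$, of rank $0|1$ \cite[Sec.~2.5]{BHRM}. Consider an even morphism $\delta\colon\Omega_f\to\omega_f(\Zc)$ with the following property:
\begin{itemize}
\item[(S1)] on every fiber, $\delta\circ d$ maps $(\Oc_{\Xc_s})_-$ isomorphically onto $\omega_{\Xc_s}(\Zc_s)_-$.
\end{itemize}
By Nakayama's lemma $\delta$ is surjective over $\Uc$. There its transpose identifies $\omega_f^{-1}(-\Zc)$ with a subbundle $\Dc$ of rank $0|1$ of the relative tangent bundle $T$. Half the bracket of vector fields gives a morphism
\[
\Dc\longrightarrow (T/\Dc)\otimes\Dc^{-1}=\operatorname{Ber}T=\omega_f^{-1},
\]
that is, an even section $c(\delta)$ of $\Oc_\Xc(\Zc)$ over $\Uc$, compatible with base change. The condition
\begin{itemize}
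\item[(S2)] $c(\delta)=1$
\end{itemize}
says that $\Dc$ is a superconformal distribution with Ramond divisor $\Zc$ and that $\delta\circ d$ is the derivation attached to it.

\begin{defin}\label{def:map}
A prestable SUSY curve is a prestable supercurve with a system of punctures and a morphism $\delta$ satisfying {\rm(S1)} and {\rm(S2)}. Let $\Yc$ be a projective superscheme. A stable supermap $F$ over $\Sc$ is a prestable SUSY curve over $\Sc$ with a morphism $\phi\colon\Xc\to\Yc$ which induces an ordinary stable map on every pointed curve $(X_s,x_i,z_j)$, where $z_j=\Zc_j\cap X_s$. Equivalently, the line bundle
\begin{equation}\label{ample}
\omega_{X_s}\bigl(\textstyle\sum x_i+\sum z_j\bigr)\otimes\phi^*\Oc_\Yc(3)
\end{equation}
is ample on every $X_s$. Isomorphisms are isomorphisms of $\Sc$-superschemes that respect the punctures, $\delta$ and $\phi$.
\end{defin}

We fix $g$, $n_{NS}$ and $n_{RR}$, and denote by $\SM(\Yc)$ the superstack of all stable supermaps (see \cite{BHRM} or Remark \ref{descent}). The substack $\SM(\Yc,\beta)$ is defined by asking that the supercycle $\phi_*[\Xc_s]=(1-\Pi)\phi_*[X_s]$ have class $\beta$ for every $s$. As usual for stable maps, classes are taken modulo an equivalence for which they are constant in connected families, such as algebraic or homological equivalence. Thus $\SM(\Yc,\beta)$ is open in $\SM(\Yc)$. Rational equivalence is treated in Remark \ref{rational}.

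\begin{rem}
The conditions on $\delta$ recalled in \cite[Def.~2.1]{BHR} are to be read on the smooth locus. We have followed \cite{FKP}, whose superstack is identified in \cite{BHR} with the case where $\Yc$ is a point. In \cite[Def.~2.8]{BHR} stability is expressed as the relative ampleness of a line bundle on $\Xc$ extending \eqref{ample}. This is equivalent to our condition, since ampleness can be tested on the bosonic reduction \cite[Prop.~A.2]{FKP}.
\end{rem}

\subsection{Prerequisites}

We call $\Xc\to\Sc$ locally projective if, locally on $\Sc$, it has a closed immersion into some $\Ps^{m|n}_\Sc$. We use the super versions of Grothendieck's existence theorems.

\begin{prop}[{\cite[Thm.~4.3, Cor.~4.27, Prop.~3.18]{BHRP}}]\label{tools}
Let $\Xc$ and $\Xc'$ be flat and locally projective over $\Sc$.
\begin{enumerate}
\item The functors $\Hilb(\Xc/\Sc)$, $\Mor_\Sc(\Xc,\Xc')$ and $\Isom_\Sc(\Xc,\Xc')$ are represented by separated $\Sc$-superschemes, locally of finite type.
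\item If $\mathcal F$ and $\mathcal G$ are coherent on $\Xc$ and $\mathcal G$ is flat over $\Sc$, the functor of even morphisms $\Tc\mapsto\Hom(\mathcal F_\Tc,\mathcal G_\Tc)$ is represented by a linear superscheme, affine and of finite type over $\Sc$. \qed
\end{enumerate}
\end{prop}

Conditions on fibers can be studied on an ordinary family. Indeed, if a flat proper $\Xc\to\Sc$ is pulled back to the reduced scheme $S_\red$, its structure sheaf splits into even and odd parts as
\begin{equation}\label{split}
\Oc_C\oplus\Pi\Lc ,
\end{equation}
where $C$ is a proper $S_\red$-scheme, $\Lc$ is coherent on $C$, and both are flat over $S_\red$. If $\Xc$ is a prestable supercurve, then $C$ is a nodal curve over a reduced base and so is reduced. Products of odd functions then vanish in \eqref{split}, being nilpotent, and $C=X_\red$.

Suppose moreover that $\Sc=\Spec A$ is affine. The ordinary scheme $X^+=(X,(\Oc_\Xc)_+)$ is proper over $A_+$ with fibers of dimension one. Hence $H^2$ vanishes on quasi-coherent sheaves and $H^1$ is right exact. For a line bundle $\Nc$ on $\Xc$ and an $A$-module $M$ this gives
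\begin{equation}\label{H1}
H^1(\Xc,\Nc\otimes_AM)=H^1(\Xc,\Nc)\otimes_AM .
\end{equation}
An \emph{acyclic embedding} of a prestable supercurve is a closed immersion $\gamma\colon\Xc\to\Ps^{m|n}_\Sc$ over $\Sc$ with $R^1f_*\gamma^*\Oc(1)=0$. By \eqref{H1} and Nakayama's lemma, this property of a morphism $\gamma$ can be tested on fibers and is open on $\Sc$.

\begin{lemma}\label{embed}
The source of a stable supermap over an affine base has an acyclic embedding.
\end{lemma}
\begin{proof}
Formula \eqref{ample} defines an ample line bundle on $C$. Since $H^2$ vanishes, it extends to a line bundle $N$ on the nilpotent thickening $X^+$ of $C$, and $N$ is again ample. After replacing $N$ by a power, we may assume that $N$ is very ample over $A_+$, that $N\otimes(\Oc_\Xc)_-$ is globally generated, and that $H^1(N\otimes\Oc_\Xc)=0$. Take as even homogeneous coordinates sections of $N$ that embed $X^+$, and as odd ones generators of $N\otimes(\Oc_\Xc)_-$. On each standard chart the former generate the algebra $(\Oc_\Xc)_+$ and the latter generate the module $(\Oc_\Xc)_-$. So they define a closed immersion.
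\end{proof}

\begin{rem}\label{descent}
The known fact that $\SM(\Yc)$ is a superstack needs no canonical polarization of $\Xc$ either. Given descent data along an \'etale covering of affine superschemes, the curve $C$ descends because \eqref{ample} is canonical and ample. An affine open cover of the descended curve pulls back to an affine open cover of $\Xc$ preserved by the descent data. These affine pieces descend and glue, and the punctures, $\delta$ and $\phi$ descend with them, by faithfully flat descent \cite[Sec.~2.4]{BHRM}.
\end{rem}

\section{The moduli superstack}

\subsection{The diagonal is superschematic and separated}\label{diag}

Condition (S2) is an equation on the smooth locus only. We first check that such equations are closed conditions on the base.

\begin{lemma}\label{closed}
Let $\Xc\to\Sc$ be a locally projective prestable supercurve, $\Nc$ a line bundle on $\Xc$, and $\sigma$ an even section of $\Nc$ over $\Uc$. The condition $\sigma_\Tc=0$ on $\Sc$-superschemes $\Tc$ is represented by a closed sub-superscheme of $\Sc$.
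\end{lemma}
\begin{proof}
We may work in an affine neighborhood of a point $s$. By prime avoidance, some $\Oc_\Xc(r)$ has an even section $h$ that vanishes on the set $\Xc\smallsetminus\Uc$ but at no generic point of $X_s$. After shrinking $\Sc$, the section $h$ has finitely many zeros on each fiber. It is then a nonzerodivisor on the fibers and, by flatness, on every $\Xc_\Tc$.

For $l\gg0$ the section $h^l\sigma$ extends from $\{h\ne0\}$ to a global section $\tau$ of $\Nc(rl)$. The conditions $\sigma_\Tc=0$ and $\tau_\Tc=0$ are equivalent, because both can be tested on $\{h\neq0\}$. The second one defines the preimage of the zero section of a linear superscheme (Proposition \ref{tools}), which is closed.
\end{proof}

\begin{prop}\label{structures}
Let $\Xc\to\Sc$ be flat and locally projective. For an $\Sc$-superscheme $\Tc$, consider the set of data $(\{x_i\},\{\Zc_j\},\delta,\phi)$ that make $\Xc_\Tc\to\Tc$ a stable supermap. This functor is represented by a separated $\Sc$-superscheme $\St(\Xc/\Sc)$.
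\end{prop}
\begin{proof}
We replace the base four times by a superscheme separated over it.

1. In the notation of \eqref{split}, pass to the locus where $C_s$ is a connected nodal curve of genus $g$ and $\Lc_s$ is torsion-free of rank one. These are classical open conditions in flat proper families. Now $\Xc$ is a prestable supercurve.

2. The punctures and $\phi$ are parameterized by an open part of the fiber product over $\Sc$
\[
\Uc^{\,n_{NS}}\times\Hilb(\Xc/\Sc)^{n_{RR}}\times\Mor_\Sc(\Xc,\Yc\times\Sc).
\]
Indeed, for a flat sub-superscheme, being a Cartier divisor of degree one is an open condition by Nakayama's lemma. Being disjoint and contained in $\Uc$ are open conditions by properness, and so is the ampleness of \eqref{ample} on the fibers of $C$.

3. The morphisms $\delta\colon\Omega_f\to\omega_f(\Zc)$ are parameterized by a linear superscheme, on which (S1) is open. To see this we may restrict to the reduced base. There $\omega_f=\mathcal Hom_{\Oc_C}(\Oc_C\oplus\Pi\Lc,\omega_{C/S_\red})$, so odd functions annihilate $\omega_f(\Zc)_+$. By the Leibniz rule, the odd part of $\delta\circ d$ is then $\Oc_C$-linear. For a morphism of flat coherent sheaves on a proper family, being an isomorphism on a fiber is an open condition.

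4. Condition (S2) is closed, by Lemma \ref{closed} applied to $\sigma=c(\delta)-1$.
\end{proof}

\begin{prop}\label{diagonal}
The diagonal of $\SM(\Yc)$ is superschematic and separated.
\end{prop}
\begin{proof}
Let $F$ and $F'$ be stable supermaps over $\Sc$. Their sources $\Xc$ and $\Xc'$ are locally projective by Lemma \ref{embed}. The data of $F$, and the data of $F'$ transported by the universal isomorphism, define two $\Sc$-morphisms
\[
\Isom_\Sc(\Xc,\Xc')\rightrightarrows\St(\Xc/\Sc),
\]
whose equalizer is $\Isom(F,F')$. As the target is separated over $\Sc$, the equalizer is a closed sub-superscheme of the source. Hence it is separated over $\Sc$.
\end{proof}

\subsection{Embedded supermaps form a smooth atlas}\label{atlas}

Apply Proposition \ref{structures} to the universal family over $\coprod_{m,n}\Hilb(\Ps^{m|n})$, and let $\Vc$ be the open part of the result where the embedding is acyclic. The superscheme $\Vc$ classifies pairs $(F,\gamma)$ of a stable supermap and an acyclic embedding of its source.

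For a stable supermap $F$ over $\Sc$, the fiber product
\[
\Ec_F=\Vc\times_{\SM(\Yc)}\Sc
\]
is therefore the functor of acyclic embeddings of $\Xc$. It is open in $\coprod_{m,n}\Mor_\Sc(\Xc,\Ps^{m|n}_\Sc)$ and does not involve the punctures, $\delta$ or $\phi$.

\begin{prop}\label{smooth}
The morphism $\Ec_F\to\Sc$ is smooth and surjective. Thus $\Vc\to\SM(\Yc)$ is a smooth atlas.
\end{prop}
\begin{proof}
Surjectivity follows from Lemma \ref{embed}. For smoothness we use the infinitesimal lifting criterion \cite[Sec.~A.6]{BHRP}. Let $\Sc=\Spec A$, let $I\subset A$ be a graded ideal of square zero, and let $\gamma$ be an acyclic embedding over $A/I$. Since $H^2$ vanishes, $\gamma^*\Oc(1)$ extends to a line bundle $\Nc$ on $\Xc$. Equation \eqref{H1} gives first $H^1(\Nc)=0$, taking $M=A/I$, and then $H^1(\Nc\otimes_AI)=0$. So the homogeneous coordinates of $\gamma$ lift to sections of $\Nc$ of the same parities. The resulting morphism $\Xc\to\Ps^{m|n}_\Sc$ agrees with $\gamma$ on fibers, and hence is an acyclic embedding.
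\end{proof}

\subsection{The atlas can be cut down to an \'etale one}\label{DM}

\begin{prop}\label{rigid}
Let $F$ be a stable supermap over $k$, and let $\epsilon$ be an even or odd parameter with $\epsilon^2=0$. An automorphism of $F_{k[\epsilon]}$ which is the identity modulo $\epsilon$ is the identity.
\end{prop}
\begin{proof}
The automorphism acts on functions as $1+\epsilon v$, for a derivation $v$ of $\Oc_\Xc$ with the parity of $\epsilon$. This derivation preserves the ideals of the punctures, kills the functions pulled back from $\Yc$, and satisfies $[v,\Dc]\subset\Dc$ on $\Uc$. The derivations with these three properties form a Lie superalgebra $\mathfrak g$, and we show that $\mathfrak g=0$.

Since $\Oc_\Xc$ is torsion-free on $X$, it suffices to show that $v$ vanishes at the generic point of each component. The local ring there is $K[\theta]$, where $K$ is the function field of the component. Choose a nonconstant $z\in K$. Then $\Dc$ is generated by
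\[
D=\partial_\theta+w\theta\partial_z ,\qquad w\in K,
\]
and $w\ne0$ by (S2), since $D^2=w\partial_z$.

\emph{Let $v$ be even.} Its restriction to $\Oc_X$ is an infinitesimal automorphism of an ordinary stable map, and so is zero. Indeed, on a component that is not contracted it kills a nonconstant function. On the normalization of a contracted component of geometric genus $p$, it is a regular vector field vanishing at more than $2-2p$ points. Thus $v=b\theta\partial_\theta$ with $b\in K$. Now
\[
[v,D]=-bD+2bw\theta\partial_z
\]
lies in $\Dc$ only if $b=0$. Hence $\mathfrak g_+=0$.

\emph{Let $v$ be odd}, say $v=a\partial_\theta+b\theta\partial_z$ with $a,b\in K$. Then
\[
[v,D]=(aw+b)\,\partial_z+w(\partial_za)\,\theta D ,
\]
so that $b=-aw$. The square $v^2=\frac12[v,v]$ belongs to $\mathfrak g_+=0$, while $v^2(z)=ab=-a^2w$. Therefore $a=b=0$.
\end{proof}

\begin{thm}\label{main}
Let $\Yc$ be a projective superscheme. For all $g$, $n_{NS}$ and $n_{RR}$, the superstack $\SM(\Yc)$ is Deligne-Mumford, with superschematic and separated diagonal. The same holds for every open substack, and in particular for $\SM(\Yc,\beta)$.
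\end{thm}
\begin{proof}
By Proposition \ref{diagonal} it remains to find an \'etale atlas. Let $F$ be the universal supermap over $\Vc$. Its embedding is a section $e$ of the smooth morphism $\Ec_F\to\Vc$, and $\Qc=e^*\Omega_{\Ec_F/\Vc}$ is locally free. The other projection $\Ec_F\to\Vc$, given by $(u,\gamma)\mapsto(F_u,\gamma)$, also has $e$ as a section. So it induces a morphism
\[
\rho\colon\Omega_\Vc\longrightarrow\Qc .
\]

We claim that $\rho$ is surjective. At a closed point $u=(F_u,\gamma)$, its transpose is the differential at $\gamma$ of $\Ec_{F_u}\to\Vc$. A homogeneous vector in the kernel of this differential is a deformation $\gamma_\epsilon$ of $\gamma$ over $k[\epsilon]$ such that $\gamma_\epsilon=\gamma\circ\alpha$ for an automorphism $\alpha$ of $(F_u)_{k[\epsilon]}$. As $\gamma$ is an embedding, $\alpha$ is the identity modulo $\epsilon$. By Proposition \ref{rigid} it is the identity, so the vector is zero. This proves the claim.

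Every closed point $u$ therefore has an open neighborhood $\Vc'$ with homogeneous functions $h_1,\dots,h_r$, vanishing at $u$, such that the $\rho(dh_i)$ form a basis of $\Qc$ on $\Vc'$. Let $\Wc_u\subset\Vc'$ be their zero locus.

For any stable supermap $G$ over any $\Sc$, the superscheme $\Ec'=\Vc'\times_{\SM(\Yc)}\Sc$ is open in $\Ec_G$, and hence smooth over $\Sc$. Its relative cotangent space at a closed point $(s,\gamma)$ is the fiber of $\Qc$ at $(G_s,\gamma)\in\Vc'$, so the $dh_i$ are a basis of it. The $h_i$ thus define an \'etale morphism from $\Ec'$ to an affine superspace over $\Sc$. Its fiber over the zero section, which is $\Wc_u\times_{\SM(\Yc)}\Sc$, is then \'etale over $\Sc$.

Hence $\coprod_u\Wc_u\to\SM(\Yc)$ is \'etale. It is surjective because, by Lemma \ref{embed}, every stable supermap over $k$ is isomorphic to some $F_u$.
\end{proof}

\begin{rem}
When $\Yc$ is a point, this reproves that stable SUSY curves form a Deligne-Mumford superstack. It does not give the smoothness and properness of that superstack, which are proved in \cite{FKP,MZ}.
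\end{rem}

\begin{rem}\label{rational}
In \cite{BHR} the class $\beta$ is taken modulo rational equivalence. For targets such as $\Ps^{r|s}$ this changes nothing. In general, Theorem \ref{main} covers every case in which the resulting statement is true, because \emph{if $\SM(\Yc,\beta)$ is algebraic, it is open in $\SM(\Yc)$}. Indeed, membership in $\SM(\Yc,\beta)$ depends only on closed points, so it is unaffected by nilpotent thickenings of the base. A smooth atlas of $\SM(\Yc,\beta)$ is therefore formally smooth, hence smooth, over $\SM(\Yc)$, and its image is open.

Openness can fail for rational equivalence. Let $\Yc=E\times\Ps^1$ with $E$ an elliptic curve. The stable supermaps $\Ps^{1|1}\to\{p\}\times\Ps^1\subset\Yc$ form a family over $E$ whose members have pairwise distinct rational equivalence classes. For such targets one has to use a coarser equivalence, as for ordinary stable maps.
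\end{rem}

\begin{thebibliography}{99}\small

\bibitem{BHRF} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{Foundations of superstack theory}, arXiv:2505.19899.

\bibitem{BHR} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{Moduli of stable supermaps}, arXiv:2505.22233, version of February 19, 2026.

\bibitem{BHRM} U.~Bruzzo, D.~Hern\'andez Ruip\'erez and Yu.~I.~Manin, \emph{Supercycles, stable supermaps and SUSY Nori motives}, Algebraic Geometry and Physics; revised version arXiv:2203.15855.

\bibitem{BHRPR} U.~Bruzzo, D.~Hern\'andez Ruip\'erez, E.~Pavia and A.~T.~Ricolfi, \emph{Derived supergeometry and perfect obstruction theories on algebraic superstacks}, arXiv:2610.08608.

\bibitem{BHRP} U.~Bruzzo, D.~Hern\'andez Ruip\'erez and A.~Polishchuk, \emph{Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, Adv. Math. 415 (2023); arXiv:2008.00700.

\bibitem{FKP} G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{The moduli space of stable supercurves and its canonical line bundle}, Amer. J. Math. 145 (2023); arXiv:2006.13271.

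\bibitem{Ha} B.~Hassett, \emph{Weak approximation and rationally connected varieties over function fields of curves}, arXiv:1008.2711.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, Berlin, 2000.

\bibitem{MZ} S.~F.~Moosavian and Y.~Zhou, \emph{On the existence of heterotic-string and type-II-superstring field theory vertices}, arXiv:1911.04343.

\bibitem{Ott} N.~Ott, \emph{Algebraicity of supermoduli of curves via Artin's criteria}, arXiv:2603.16254.

\bibitem{Wi} E.~Witten, \emph{Notes on super Riemann surfaces and their moduli}, Pure Appl. Math. Q. 15 (2019); arXiv:1209.2459.

\end{thebibliography}
\end{document}
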